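\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\kB}{k_{\rm B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Equation of state in a small quantum system: The $N+1$ rule with interactions and a quantum piston}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A system of $N$ quantum molecules under a loaded quantum piston is studied. For convex nearest-neighbor interactions, and for the ideal Boltzmann gas in any dimension, the mean length is proved to be $N+1$ times the macroscopic length per molecule, up to half the thermal wavelength of a molecule plus a quarter of that of the piston. This bound is independent of $N$, the load and the interaction, and neither coefficient can be reduced in general. For hard points of arbitrary masses, we also obtain an exact equation of state and optimal bounds at zero temperature.
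\end{abstract}
\maketitle

Szilard turned Maxwell's demon into a quantitative problem by letting a single molecule push a piston\cite{Szilard,review}. He computed the work from the ideal gas law, and so applied a macroscopic equation of state to the smallest possible system. A piston that delivers work, however, has a coordinate of its own, and that coordinate fluctuates. Hatano and Sasa examined the consequences in a stochastic model\cite{Hatano}.

Hondou\cite{Hondou} treated the piston as a mechanical body of mass $M$, pressed by a constant force $f$ onto $N$ classical point molecules of mass $m$. At temperature $T$, he found for its position $X$ that
\begin{equation}
f\av{X}=(N+1)\kB T .
\label{classical}
\end{equation}
The macroscopic law thus holds with $N$ replaced by $N+1$, whatever the masses. He also found that the most probable position, $X^*=N\kB T/f$, obeys the unmodified law.

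Cerino et al.\cite{Cerino} later obtained Eq.~(\ref{classical}) in two dimensions and in the microcanonical ensemble, and studied interactions by simulation. Bhat et al.\cite{Bhat} analyzed the dynamics of the piston, and Naplekov and Yanovsky\cite{Naplekov} derived the equation of state for walls held by springs. These results are classical. In the quantum Szilard engine\cite{Kim} and the quantum piston equations of Ref.~\cite{Nakamura}, the position of the wall is a prescribed parameter. Quantizing it leads to a many-body problem with unequal masses, a kind of problem for which exact solutions are known only for few particles or special mass ratios\cite{masses}. As far as we know, no counterpart of Eq.~(\ref{classical}) with a controlled error has been available for it.

In this paper, we prove such a counterpart:
\begin{equation}
\bigl|\av{X}-(N+1)\,\ell(f,T)\bigr|\le \frac{\lambda_m}{2}+\frac{\lambda_M}{4}.
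\label{main}
\end{equation}
Here $\ell=\lim_{N\to\infty}\av{X}/N$ is the macroscopic quantum equation of state, whose existence is part of the result. The thermal wavelengths are $\lambda_m=(2\pi\beta\hbar^2/m)^{1/2}$ and likewise $\lambda_M$, with $\beta=1/\kB T$. The inequality holds for all $N\ge1$ and all positive $m$, $M$, $f$ and $T$. It covers the interacting chains defined below and the ideal Boltzmann gas in a cylinder. Equation~(\ref{classical}) is its special case without interactions and with $\hbar=0$. We then return to Hondou's hard points and follow their equation of state down to $T=0$.

The model is Hondou's, with interactions added and all coordinates quantized. Put $n=N+1$. The wall is at $x_0=0$, the molecules are at $x_1<\dots<x_N$, and the piston is at $x_n=X$. In terms of the gaps $y_k=x_k-x_{k-1}$,
\begin{equation}
H=\sum_{k=1}^{n}\Bigl[\frac{p_k^2}{2m_k}+V(y_k)\Bigr]+fX .
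\end{equation}
Unless stated otherwise, $m_k=m$ for $k\le N$ and $m_n=M$. The potential $V$ is any function that is convex and bounded below for $y>0$. For $y\le0$ we set $V=\infty$, so the wave function vanishes at contact. This includes Toda and inverse-power repulsions, springs with a hard core and, after a shift of the gaps, hard rods. The case $V=0$ for $y>0$ is called hard points. Since the particles cannot pass each other, their statistics plays no role\cite{Girardeau}. Averages refer to the Gibbs state.

Classically, the gaps are independent and identically distributed, as Takahashi observed\cite{Takahashi}, and the factor $N+1$ simply counts them. In quantum mechanics the kinetic energy couples the gaps, and this argument fails.

We first look at one molecule. For hard points, a dilation of the coordinates shows that every energy level is proportional to $f^{2/3}$. Since $X=\partial H/\partial f$,
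\begin{equation}
f\av{X}=\tfrac23\av{H}
\label{virial}
\end{equation}
for any number of particles and any masses. For $N=1$ and $M=m$, the problem separates in the coordinates $(X\pm x_1)/\sqrt2$, as in the corresponding wedge billiard\cite{wedge}. The levels are $(a_i+a_j)(\hbar^2f^2/4m)^{1/3}$ with $i<j$, where $-a_j$ are the zeros of the Airy function and $a_1=2.3381\ldots$. Hence $\av{X}$ stays positive as $T\to0$, in conflict with Eq.~(\ref{classical}).

In general the spectrum is not available, and we use the path integral. With $J$ time slices, particle $k$ is a periodic path $x_k=(x_k^0,\dots,x_k^{J-1})$, and the weight is
\begin{equation}
\prod_{k,j}\exp\Bigl\{-\frac{\pi J}{\lambda_k^2}(x_k^{j+1}-x_k^j)^2-\frac{\beta}{J}\bigl[V(y_k^j)+fy_k^j\bigr]\Bigr\},
\label{weight}
\end{equation}
where $\lambda_k$ is the thermal wavelength for mass $m_k$. Our estimates are uniform in $J$ and pass to the limit $J\to\infty$\cite{limit}.

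Following Feynman\cite{Feynman}, write $x_k^j=c_k+\xi_k^j$ with $\sum_j\xi_k^j=0$. We call $c_k$ the centroid and $\xi_k$ the loop. The kinetic factors alone make the loops independent Gaussian vectors, and we denote this Gaussian average by $\E$. Explicitly, $\xi_k$ is $\lambda_k/\sqrt{2\pi}$ times a standard Brownian bridge, sampled at the times $j/J$, with its sample mean subtracted. The maximum of a standard bridge has mean $\sqrt{\pi/8}$, so
\begin{equation}
\E\max(\pm\xi_k)\le\lambda_k/4 ,
\label{free}
\end{equation}
with equality as $J\to\infty$. Maxima and minima are taken over $j$. The wall has $c_0=\xi_0=\lambda_0=0$. By a classical piston we mean one with $\xi_n=0$; its centroid still fluctuates.

We shall use four known facts.

(i) Marginals of log-concave functions are log-concave\cite{Prekopa}.

(ii) Let $\vee$ and $\wedge$ be the componentwise maximum and minimum. If $G\ge0$ satisfies
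\begin{equation}
G(u)\,G(v)\le G(u\vee v)\,G(u\wedge v),
\label{lattice}
\end{equation}
then so do its marginals\cite{Karlin}.

(iii) Suppose that a probability measure has mean zero and a log-concave density relative to a centered Gaussian measure. Then its average of any convex function is at most the Gaussian average\cite{Harge}.

(iv) If a probability measure has a log-concave density relative to the standard Gaussian measure, the variance of a Lipschitz function is at most the square of its Lipschitz constant\cite{BL}.

The proof of Eq.~(\ref{main}) has three steps: 1) a bound on the size of the loops, 2) a bound on the response of a block of molecules to its end loops, and 3) a cutting argument.

In the first step, we note that the potential factors in Eq.~(\ref{weight}) are jointly log-concave in the centroids and loops. By (i), the distribution of the loops has a log-concave density relative to their Gaussian measure. The weight is invariant under $j\to j+1$, so $\av{\xi_k^j}$ is independent of $j$. These averages sum to zero, and therefore each vanishes. Now (iii) and Eq.~(\ref{free}) give
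\begin{equation}
\av{\max(\pm\xi_k)}\le\lambda_k/4 .
\label{loop}
\end{equation}

In the second step, consider a block of $r$ gaps between two prescribed paths, $w$ on the left and $z$ on the right. Let $Q_r(w,z)$ be the integral, over the $r-1$ interior paths of mass $m$, of their kinetic factors and of the factors containing $V$. It is unchanged when the same constant is added to $w$ and $z$.

Each factor of the integrand has the form $e^{-U(x-x')}$ with $U$ convex. Such a factor satisfies Eq.~(\ref{lattice}), because passing to $u\vee v$ and $u\wedge v$ preserves the sum of the two arguments of $U$ and does not increase their distance. Products inherit this property. By (ii), $Q_r$ satisfies Eq.~(\ref{lattice}) as a function of $(w,z)$.

Let the right end move rigidly under the load. Its displacement $h$ has the probability density
\begin{equation}
q(h)\propto e^{-\beta fh}\,Q_r(w,z+h).
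\end{equation}
The factor $Q_r$ vanishes for large negative $h$, and is positive and polynomially bounded for large positive $h$. Hence $q$ has a finite mean, which we call $D_r(w,z)$. In particular, $L_r=D_r(0,0)$ is the mean length of $r-1$ molecules under a classical piston.

We claim that $D_r$ is nondecreasing in $w$ and nonincreasing in $z$. Let $q'$ be the density obtained by changing either $w$ to $w'\ge w$ or $z$ to $z'\le z$, and let $h<h'$. In the first case, apply Eq.~(\ref{lattice}) to the points $(w',z+h)$ and $(w,z+h')$. In the second, apply it to $(w-h,z')$ and $(w-h',z)$ and use translation invariance. Both cases give $q'(h)q(h')\le q(h)q'(h')$. The mean of $q'$ minus that of $q$ is therefore
\begin{equation}
\iint_{h<h'}(h'-h)\bigl[q(h)q'(h')-q'(h)q(h')\bigr]dh\,dh'\ge0 ,
\label{order}
\end{equation}
as claimed. For constant paths, $D_r(w,z)=L_r+w-z$. Comparing arbitrary paths with their extreme values, we obtain
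\begin{equation}
\min w-\max z\le D_r(w,z)-L_r\le\max w-\min z .
\label{block}
\end{equation}

In the third step, we first condition on the loop of the piston. This gives $\av{X}=\av{c_n}=\av{D_n(0,\xi_n)}$. By Eqs.~(\ref{loop}) and (\ref{block}),
\begin{equation}
|\av{X}-L_n|\le\lambda_M/4 .
\label{piston}
\end{equation}
Thus quantizing the piston moves it by at most a quarter of its own thermal wavelength, however many molecules support it.

Next take $r+s$ gaps under a classical piston, and condition on the loop $\xi_r$ of molecule $r$. With $h=c_r$ and $h'=c_{r+s}-c_r$, the conditional weight factorizes as
\[
e^{-\beta fh}Q_r(0,\xi_r+h)\times e^{-\beta fh'}Q_s(\xi_r,h').
\]
Hence $L_{r+s}=\av{D_r(0,\xi_r)+D_s(\xi_r,0)}$, and Eqs.~(\ref{loop}) and (\ref{block}) yield
\begin{equation}
|L_{r+s}-L_r-L_s|\le\av{\max\xi_r-\min\xi_r}\le\lambda_m/2 .
\end{equation}
Now let $J\to\infty$. The positive sequence $L_r+\lambda_m/2$ is subadditive, and $L_r-\lambda_m/2$ is superadditive. By Fekete's lemma, $\ell=\lim L_r/r$ exists, and
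\begin{equation}
\sup_r\frac{L_r-\lambda_m/2}{r}=\ell=\inf_r\frac{L_r+\lambda_m/2}{r}.
\end{equation}
Therefore $|L_n-n\ell|\le\lambda_m/2$. Together with Eq.~(\ref{piston}), this proves Eq.~(\ref{main}) for the chain.

For the ideal Boltzmann gas in a cylinder, the transverse motion factors out and the only constraints are $0<x_k<X$. Fix the piston path $c+\xi$. A molecule with loop $\eta$ has its centroid in an interval of length $(c-R)_+$, where
\[
R=\max(-\eta)+\max(\eta-\xi)\ge0 .
\]
Given $\xi$, the density of $c$ is thus proportional to $e^{-\beta fc}\omega(c)^N$, with $\omega(c)=\E_\eta(c-R)_+$.

Put $\bar R(\xi)=\E_\eta R$. The ratio $\omega(c)/c$ is nondecreasing. So is $(c-\bar R)_+/\omega(c)$, because $\omega(c)=c-\bar R+\E_\eta(R-c)_+$. We can therefore apply Eq.~(\ref{order}) to compare with the densities proportional to $e^{-\beta fc}c_+^N$ and $e^{-\beta fc}(c-\bar R)_+^N$. The conditional mean of $c$ lies between $n\kB T/f$ and $n\kB T/f+\bar R$. The argument of the first step applies to this gas too, and $\bar R$ is convex, so $\av{\bar R}\le\E R$. We arrive at
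\begin{equation}
0\le\av{X}-\frac{(N+1)\kB T}{f}\le\frac{\lambda_m+\sqrt{\lambda_m^2+\lambda_M^2}}{4}.
\label{ideal}
\end{equation}
This implies Eq.~(\ref{main}), with $\ell=\kB T/f$.

We now turn to hard points, for which the whole distribution of the piston can be described. The masses $m_1,\dots,m_n$ may here be arbitrary. Gap $k$ stays positive exactly when $c_k-c_{k-1}$ exceeds
\[
A_k=\max(\xi_{k-1}-\xi_k).
\]
Put $e_k=c_k-c_{k-1}-A_k$ and $A=\sum_kA_k$. Apart from the Gaussian factors, the weight is $e^{-\beta fA}\prod_ke^{-\beta fe_k}$ on $e_k>0$. Thus the $e_k$ are independent exponential variables of mean $\kB T/f$, and they are independent of the loops. The measured position of the piston is distributed as $x_n^0=c_n+\xi_n^0$, that is, as
\begin{equation}
X=X_{\rm cl}+B,\qquad B=A+\xi_n^0 .
\label{split}
\end{equation}
Here $X_{\rm cl}=\sum_ke_k$ has precisely Hondou's classical density, $g(X)\propto X_+^Ne^{-\beta fX}$, and $B$ is independent of it. For $J\to\infty$, the variable $B=\sum_k[A_k-(\xi_{k-1}^0-\xi_k^0)]$ is a sum of maxima of bridges, so it is positive with probability one. Averaging Eq.~(\ref{split}) gives the exact equation of state
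\begin{equation}
f\bigl(\av{X}-b\bigr)=(N+1)\kB T,\qquad
b=\frac{\E\,Ae^{-\beta fA}}{\E\,e^{-\beta fA}}>0 .
\label{exact}
\end{equation}
All quantum effects are contained in the excluded length $b$.

To bound $b$, put $\Lambda_k^2=\lambda_{k-1}^2+\lambda_k^2$. This is the squared thermal wavelength for the reduced mass $\mu_k$, where $\mu_k^{-1}=m_{k-1}^{-1}+m_k^{-1}$ and $m_0^{-1}=0$. The difference $\xi_{k-1}-\xi_k$ is a loop of wavelength $\Lambda_k$. Hence, at $f=0$, $b$ takes the value\cite{first}
\begin{equation}
b_0=\E A=\frac14\sum_{k=1}^n\Lambda_k .
\end{equation}
Furthermore, $\partial b/\partial f=-\beta\,{\rm Var}A$. The function $A$ is the maximum, over $j_1,\dots,j_n$, of the linear forms
\[
\sum_{k=1}^{n-1}\bigl(\xi_k^{j_{k+1}}-\xi_k^{j_k}\bigr)-\xi_n^{j_n}.
\]
An increment of a standard bridge has variance at most $1/4$, and a value minus the sample mean has variance $(1-J^{-2})/12<1/8$. Each form therefore has Gaussian variance at most $\sum_k\Lambda_k^2/16\pi$. This number bounds the squared Lipschitz constant of $A$ in standard Gaussian coordinates, and by (iv) it bounds ${\rm Var}A$. Integrating over $f$, we find
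\begin{equation}
b_0-\frac{\beta f}{16\pi}\sum_k\Lambda_k^2\le b\le b_0 .
\label{bbound}
\end{equation}
In particular, the mass independence of Eq.~(\ref{classical}) is lost at first order in $\hbar$.

Equation~(\ref{bbound}) also shows that Eq.~(\ref{main}) is sharp. For $N=1$, the ideal gas coincides with the hard-point system, so the upper bound in Eq.~(\ref{ideal}) is attained as $f\to0$. The limits $M/m\to\infty$ and $M/m\to0$ then show that neither $1/2$ nor $1/4$ can be lowered.

For the chain of identical hard points, dividing Eq.~(\ref{bbound}) by $n$ and letting $n\to\infty$ shows that $\ell-\kB T/f\to\sqrt2\lambda_m/4$ as $f\to0$. In this limit,
\[
\av{X}-(N+1)\ell\to\tfrac14\Bigl[\sqrt{\lambda_m^2+\lambda_M^2}-(2\sqrt2-1)\lambda_m\Bigr].
\]
Among chains alone, therefore, $1/4$ is still optimal, and the best coefficient of $\lambda_m$ lies between $(\sqrt2-1)/2$ and $1/2$.

The most probable position changes as well. By Eq.~(\ref{split}), the density of the piston is $\rho(X)=\av{g(X-B)}$. For $0<X\le N\kB T/f$, the right derivative of $g(X-B)$ is nonnegative. It is positive on the event $0<B<X$, which has positive probability. Thus $\rho$ has a positive right derivative throughout this interval, and
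\begin{equation}
fX^*>N\kB T .
\end{equation}
The conventional law, which classically survives for $X^*$, fails at every temperature.

The right side of Eq.~(\ref{main}) diverges as $T\to0$, so this limit requires a separate argument. Define $d_k=(\hbar^2/2\mu_kf)^{1/3}$. For hard points of any number and any masses, we shall show that
\begin{equation}
\Bigl(\frac{\pi^2}{4}\Bigr)^{1/3}\le\frac{\av{X}_{T=0}}{\sum_kd_k}\le\frac{2a_1}{3}.
\label{zero}
\end{equation}
The constants are $1.351\ldots$ and $1.558\ldots$, and both are optimal. The separable case above gives $1.50\ldots$.

By Eq.~(\ref{virial}), it suffices to bound the ground-state energy $E_0$. For the upper bound, take the trial function $\prod_k{\rm Ai}(y_k/d_k-a_1)$. The cross terms between neighboring gaps in the kinetic energy vanish for a real product function. Hence $E_0\le a_1f\sum_kd_k$.

For the lower bound, we need an uncertainty relation. Let $\psi$ be normalized on an interval of length $L$ and vanish at its ends. Let $\bar y$ be its mean distance from the left end. Then
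\begin{equation}
K\equiv\int|\psi'|^2dy\ge\frac{\pi^2}{8}\Bigl[\frac1{\bar y^2}+\frac1{(L-\bar y)^2}\Bigr].
\label{unc}
\end{equation}
To prove it, we start from the half-line, where the Airy spectrum gives $K+\kappa\bar y\ge a_1\kappa^{2/3}$ for all $\kappa>0$. Optimizing over $\kappa$ yields
\begin{equation}
K\ge\frac{4a_1^3}{27\bar y^2}>1.53\,\frac{\pi^2}{8\bar y^2}.
\label{half}
\end{equation}
By scaling and reflection, we may take $L=1$ and $\bar y=(1-\delta)/2$ with $\delta\ge0$. If $\delta\ge1/6$, then $\bar y^2/(1-\bar y)^2\le25/49<0.53$, and Eq.~(\ref{half}) implies Eq.~(\ref{unc}).

If $\delta<1/6$, the right side of Eq.~(\ref{unc}) is
\[
\pi^2\frac{1+\delta^2}{(1-\delta^2)^2}\le\pi^2(1+3.2\,\delta^2).
\]
Let $\varepsilon$ be the norm of the component of $\psi$ orthogonal to $\psi_1=\sqrt2\sin\pi y$, so that $K\ge\pi^2(1+3\varepsilon^2)$. We have $\int(1-2y)\psi_1^2dy=0$ and $\|(1-2y)\psi_1\|^2=1/3-2/\pi^2$. The Schwarz inequality then gives
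\[
\delta=\int(1-2y)|\psi|^2dy\le0.73\,\varepsilon+\varepsilon^2 .
\]
For $\varepsilon\le0.2$, this implies $\delta\le0.93\,\varepsilon$. For $\varepsilon>0.2$, the same follows from $\delta<1/6$. Hence $K\ge\pi^2(1+3.4\,\delta^2)$, which completes the proof of Eq.~(\ref{unc}).

In the ground state, apply Eq.~(\ref{unc}) to each molecule and Eq.~(\ref{half}) to the piston, with all other coordinates fixed. Average over those coordinates, using the convexity of $\bar y^{-2}$. Gap $k$ receives contributions from particles $k-1$ and $k$, and so
\[
E_0\ge\sum_k\Bigl[\frac{\pi^2\hbar^2}{16\mu_k\av{y_k}^2}+f\av{y_k}\Bigr]
\ge\frac32\Bigl(\frac{\pi^2}{4}\Bigr)^{1/3}f\sum_kd_k .
\]
This proves Eq.~(\ref{zero}).

The upper constant is approached as $m_n\to0$. Indeed, the piston alone gives $E_0\ge a_1(\hbar^2f^2/2m_n)^{1/3}$, and $d_n$ dominates the sum. The lower constant is approached for $N=1$ and $M\to\infty$. There, trial functions $\varphi(X)\sin(\pi x_1/X)$ with narrow $\varphi$ give energies arbitrarily close to $\min_X[\pi^2\hbar^2/2mX^2+fX]$, which equals the lower bound. Szilard's single molecule under a heavy piston is thus extremal among all these systems.

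For Hondou's model with $M\ge m$, the two temperature ranges can be joined in one elementary formula. Define
\[
\hat X(T)=\min_{T'\ge T}\bigl[(N+1)\kB T'/f+b_0(T')\bigr].
\]
Then, for every $N$, $f$ and $T$,
\begin{equation}
\tfrac34\hat X\le\av{X}\le\hat X .
\label{all}
\end{equation}
The upper bound follows from Eqs.~(\ref{exact}) and (\ref{bbound}), since $\av{X}$ increases with $T$ by Eq.~(\ref{virial}).

For the lower bound, put $d^{3/2}=n^{-1}\sum_kd_k^{3/2}$ and $t=\kB T/fd$. Since $\Lambda_k^2=4\pi\beta fd_k^3$,
\[
n\kB T/f+b_0=nd\,F(t),\qquad F(t)=t+\sqrt{\pi/4t}.
\]
The numbers $\nu_k=(d_k/d)^{3/2}$ have mean $1$, and their ratios are at most $\sqrt2$. By the Kantorovich inequality, the mean of $\nu_k^2$ is at most $(1+\sqrt2)^2/4\sqrt2<1.031$. By H\"older's inequality, the mean of $\nu_k^{2/3}$ is then at least $1.031^{-1/3}$. Equation~(\ref{zero}) now gives $\av{X}>1.337\,nd$ at all temperatures.

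For $t\le0.77$ this suffices, because $\hat X\le nd\,F(0.77)<1.78\,nd$. For $t\ge0.77$, $F$ is increasing, so $\hat X=nd\,F(t)>1.779\,nd$. Equation~(\ref{bbound}) gives $\hat X-\av{X}\le1.031\,nd/4t^2<0.435\,nd$, which is less than $\hat X/4$. This proves Eq.~(\ref{all}).

These results also control the quasi-static process, in which the load is the slow variable\cite{Hondou}. Lowering it from $f_1$ to $f_2$ delivers the work $W=\int_{f_2}^{f_1}\av{X}df$. By Eq.~(\ref{main}), $W$ is $N+1$ times the macroscopic work per molecule, with an error of at most $(\lambda_m/2+\lambda_M/4)(f_1-f_2)$. For one hard point and $f_2=f_1/2$, Eqs.~(\ref{exact}) and (\ref{bbound}) give
\[
0<W-2\kB T\ln2\le b_0f_1/2 .
\]
There is no conflict with the second law, since $W$ is a free-energy difference and must be repaid when the load is restored.

In summary, the replacement of $N$ by $N+1$ survives both interactions and the quantization of every body in the system. The quantum correction to the length can be extensive, but all of it except a length of at most $\lambda_m/2+\lambda_M/4$ is contained in the macroscopic equation of state. The other two features of the classical result, mass independence and the conventional law for the most probable position, do not survive.

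Our treatment is restricted to equilibrium, and for interacting chains it relies on convex nearest-neighbor potentials. It remains open whether, for general $V$, the right side of Eq.~(\ref{main}) can be replaced by a length that is independent of $N$ and stays finite as $T\to0$.

\begin{thebibliography}{99}

\bibitem{Szilard}
Szilard L., Z. Phys. {\bf 53} (1929) 840.

\bibitem{review}
Leff H. S. and Rex A. F. (Eds.), {\em Maxwell's Demon} (Adam Hilger, Bristol) 1990.

\bibitem{Hatano}
Hatano T. and Sasa S., Prog. Theor. Phys. {\bf 100} (1998) 695.

\bibitem{Hondou}
Hondou T., EPL {\bf 80} (2007) 50001; arXiv:cond-mat/0202417.

\bibitem{Cerino}
Cerino L., Gradenigo G., Sarracino A., Villamaina D. and Vulpiani A., Phys. Rev. E {\bf 89} (2014) 042105.

\bibitem{Bhat}
Bhat D., Dhar A., Kundu A. and Sabhapandit S., EPL {\bf 127} (2019) 10004; arXiv:1810.07890.

\bibitem{Naplekov}
Naplekov D. M. and Yanovsky V. V., arXiv:2412.05056.

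\bibitem{Kim}
Kim S. W., Sagawa T., De Liberato S. and Ueda M., Phys. Rev. Lett. {\bf 106} (2011) 070401.

\bibitem{Nakamura}
Nakamura K., Sobirov Z. A., Matrasulov D. U. and Avazbaev S. K., arXiv:1212.6033.

\bibitem{masses}
For example, Dehkharghani A. S., Volosniev A. G. and Zinner N. T., arXiv:1511.01702; Harshman N. L. et al., Phys. Rev. X {\bf 7} (2017) 041001.

\bibitem{Girardeau}
Girardeau M., J. Math. Phys. {\bf 1} (1960) 516. For identical hard points, $1/\ell$ is accordingly the density of the ideal spinless Fermi gas at pressure $f$.

\bibitem{Takahashi}
Takahashi H., Proc. Phys.-Math. Soc. Jpn. {\bf 24} (1942) 60.

\bibitem{wedge}
Lehtihet H. E. and Miller B. N., Physica D {\bf 21} (1986) 93.

\bibitem{limit}
Write each path as a starting point plus a bridge. The potential factor in Eq.~(\ref{weight}) converges to the Feynman--Kac factor unless some gap has minimum exactly zero. For given bridges, this happens on a null set of starting points. The factor vanishes unless $0<x_k^0<x_n^0$ for all $k\le N$, and it is at most a constant times $\exp[-\beta fx_n^0+\beta f\sup_\tau|x_n(\tau)-x_n^0|]$. The supremum has Gaussian tails, so dominated convergence applies to the normalization and to all moments used here.

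\bibitem{Feynman}
Feynman R. P. and Hibbs A. R., {\em Quantum Mechanics and Path Integrals} (McGraw-Hill, New York) 1965.

\bibitem{Prekopa}
Pr\'ekopa A., Acta Sci. Math. (Szeged) {\bf 34} (1973) 335.

\bibitem{Karlin}
Karlin S. and Rinott Y., J. Multivariate Anal. {\bf 10} (1980) 467. Condition (\ref{lattice}) is that of Fortuin C. M., Kasteleyn P. W. and Ginibre J., Commun. Math. Phys. {\bf 22} (1971) 89. Its use to compare boundary conditions is standard for lattice models.

\bibitem{Harge}
Harg\'e G., Probab. Theory Relat. Fields {\bf 130} (2004) 415.

\bibitem{BL}
Brascamp H. J. and Lieb E. H., J. Funct. Anal. {\bf 22} (1976) 366.

\bibitem{first}
The bulk value $\sqrt2\lambda_m/4$ per gap is the known first-order increase of a hard-core diameter: Hemmer P. C., Phys. Lett. A {\bf 27} (1968) 377; Jancovici B., Phys. Rev. {\bf 178} (1969) 295. Under $\E$, a single $A_k$ has the Airy distribution: Majumdar S. N. and Comtet A., J. Stat. Phys. {\bf 119} (2005) 777.

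\end{thebibliography}
\end{document}
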